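# Betti diagrams for parametrised chain complexes without tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the structure theorem for cofibrant parametrised chain complexes to objects satisfying no finiteness condition. Over any poset, a cofibrant object is determined up to isomorphism by its weak equivalence class and the diagonal of its Betti diagrams. Over $[0,\infty)$, we determine exactly which diagonals occur in each weak equivalence class. For objects with q-tame barcodes, this gives a list of all isomorphism types and a criterion for the barcode decomposition to lift to chains.

**Keywords:** topological data analysis, filtered chain complexes, cofibrant objects, persistence theory.

## Introduction

Persistent homology is extracted from filtered chain complexes, and these complexes carry more information than their homology. Chachólski, Giunti and Landi described this information for tame functors from $[0,\infty)$ to finite dimensional complexes. Every cofibrant such functor is uniquely a finite direct sum of interval spheres $I^n[s,e)$ [CGL, Theorem 4.2]. The multiplicities form its Betti diagrams, which consist of the barcodes together with points on the diagonal $s=e$.

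Many natural cofibrant objects are neither tame nor finite dimensional. Examples are the singular chains of sublevel sets and the Vietoris–Rips chains of a compact metric space. Splitting off one summand at a time does not terminate for these objects, and their contractible summands cannot in general all be removed.

The goal of this paper is to classify cofibrant objects without finiteness assumptions. We define the diagonal without reference to a decomposition and prove the following.

1. Over any poset, a weak equivalence between cofibrant objects with the same diagonal is homotopic to an isomorphism (Theorem 2.1). In particular, a cofibrant object is a direct sum of interval spheres exactly when its homology is a direct sum of modules $K[s,e)$ (Corollary 2.5).
2. Over $[0,\infty)$, the cofibrant objects in any given weak equivalence class correspond bijectively to the solutions of a system of inequalities between cardinals (Theorem 4.2).
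3. If the homology is q-tame, then the homology and the diagonal form a complete invariant (Theorem 5.2). For q-tame barcodes, one counting inequality describes the Betti diagrams that occur. A stronger one describes the objects that split according to their bars (Theorem 5.5).

The two inequalities are different. A barcode decomposition can fail to lift to chains even when the homology has dimension at most two at every parameter (see 5.6).

**Related works.** Decompositions of finite filtered complexes appear in [Ba, MPS, CGL]. Usher and Zhang [UZ] treat complexes that are degreewise finite dimensional over a Novikov field. In [CGLT], the structure theorem is extended to tame functors on realisations of finite posets of dimension at most one, with more general coefficients. Here we keep field coefficients and remove the restrictions on the size of the complex and, in Section 2, on the poset. Mémoli and Zhou [MZ] study the diagonal for finite metric spaces. Non-tame objects also appear in [HLM], in a different model structure.

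The closest algebraic precedents are the stacked bases theorem of Cohen and Gluck [CG] and the classification of free resolutions of abelian groups by Hill and Megibben [HM]. Theorem 2.1 is an analogue of the latter, with the diagonal in place of their numerical invariants. The special case in Corollary 2.5(2) can also be deduced from the Crawley–Jónsson–Warfield theorem [Wa]. Our passage from countable to arbitrary size uses Kaplansky's method [Ka], and Lemma 2.3 adapts the classical homotopy extension and lifting argument.

## 1. Cofibrant objects

Let $K$ be a field and $P$ a poset. Dimensions and multiplicities are cardinals.

**1.1.** *Modules.* A **module** is a functor $M$ from $P$ to $K$-vector spaces, with values $M^s$ and transitions $M^{s\le t}$. Elements of $M^s$ have **level** $s$. The module $K[s,\infty)$ equals $K$ at all $t\ge s$, with identity transitions, and is zero elsewhere. A direct sum of such modules is **free**, and generators of the summands form a **basis**. Over any poset, every projective module is free [HL].

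Define
$$(\operatorname{rad}M)^t=\sum_{s<t}\operatorname{im}M^{s\le t},\qquad \operatorname{gr}^tM=M^t/(\operatorname{rad}M)^t .$$
The functor $\operatorname{gr}=(\operatorname{gr}^t)_t$ is right exact and preserves direct sums. An epimorphism $M\to N$ maps $\operatorname{rad}M$ onto $\operatorname{rad}N$.

If $F$ is free, its basis elements of level $s$ give a basis of $\operatorname{gr}^sF$. Hence every family of linear maps $\operatorname{gr}^sF\to\operatorname{gr}^sM$ is induced by a morphism $F\to M$.

**1.2. Lemma.** *Let $f\colon F\to G$ be a morphism of free modules with $\operatorname{gr}f$ injective. Then $f$ is injective. If $F$ has a finite basis, then $f$ has a left inverse.*

*Proof.* Suppose $F$ has a finite basis. Lift a left inverse of $\operatorname{gr}f$ to $\rho\colon G\to F$. Then $1-\rho f$ sends each basis element to a combination of basis elements of strictly smaller level. It is therefore nilpotent, and $\rho f$ is invertible. For general $F$, apply this to the span of each finite subset of a basis. ∎

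**1.3.** *Parametrised chain complexes.* An **object** is a non-negatively graded chain complex of modules, with differential $\delta$. We use the projective model structure. Weak equivalences are the morphisms inducing isomorphisms on homology, and $X$ is **cofibrant** if every $X_n$ is projective, hence free. For the tame objects of [CGL], this is their notion of cofibrancy.

Recall three standard facts about a cofibrant $X$:

- A morphism from $X$ to an acyclic object is null-homotopic.
- If $X$ and $Y$ are weakly equivalent, there is a weak equivalence $X\to Y$.
- A weak equivalence from $X$ to a cofibrant object is a chain homotopy equivalence.

**1.4. Definition.** The **diagonal** $dX$ of a cofibrant object $X$ is the sequence of functions
$$d_nX(s)=\operatorname{rank}\big(\delta\colon \operatorname{gr}^sX_{n+1}\to\operatorname{gr}^sX_n\big).$$

Put $Q_nX=\operatorname{coker}(\delta\colon X_{n+1}\to X_n)$. By right exactness,
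$$d_nX(s)=\dim\ker\big(\operatorname{gr}^sX_n\to\operatorname{gr}^sQ_nX\big).\tag{1}$$

**1.5.** *Interval spheres.* For $s\le e$ in $P$, the **interval sphere** $I^n[s,e)$ is the inclusion $K[e,\infty)\to K[s,\infty)$, placed in degrees $n+1$ and $n$. Its only homology is the cokernel $K[s,e)$, in degree $n$. The interval sphere $I^n[s,\infty)$ is $K[s,\infty)$ placed in degree $n$.

In a direct sum of interval spheres, $d_n(s)$ is the multiplicity of $I^n[s,s)$. Thus Definition 1.4 extends the diagonal of the Betti diagrams of [CGL]. Any sequence $d$ of cardinal-valued functions is the diagonal of the contractible object
$$D(d)=\bigoplus_{n,s}I^n[s,s)^{\oplus d_n(s)}.$$

## 2. Rigidity

In this section $P$ is an arbitrary poset.

**2.1. Theorem.** *Let $X$ and $Y$ be cofibrant with $dX=dY$. Then every weak equivalence $X\to Y$ is chain homotopic to an isomorphism.*

We first arrange that the weak equivalence is invertible on $\operatorname{gr}$. This makes it injective but need not make it surjective, so we then enlarge its image by successive homotopies.

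**2.2.** *Small homotopies.* Fix bases of $X$ and $Y$. A subcomplex is **cellular** if it is spanned by basis elements, and **finite** if finitely many suffice. Since degrees are non-negative, every element lies in a finite cellular subcomplex.

For a sequence of morphisms $h=(h_n\colon X_n\to Y_{n+1})$, write $[h]=\delta h+h\delta$. Call $h$ **small** if $\operatorname{gr}h=0$, that is, if it takes values in $\operatorname{rad}Y$. Call $f\colon X\to Y$ **tight** if it is a weak equivalence and $\operatorname{gr}f$ is an isomorphism.

Tight morphisms are injective by Lemma 1.2. If $f$ is tight and $h$ is small, then $f+[h]$ is tight.

**2.3. Lemma.** *Let $f\colon X\to Y$ be tight, and let $A\subset X$ and $B\subset Y$ be finite cellular subcomplexes. There is a small $h$ that vanishes on $A$ and satisfies $B\subset\operatorname{im}(f+[h])$.*

*Proof.* Enlarge $B$ so that $f(A)\subset B$, and let $\iota\colon B\to Y$ be the inclusion. By Lemma 1.2, $B/f(A)$ is cofibrant. The quotient $W=Y/f(X)$ is acyclic, so the induced morphism $B/f(A)\to W$ is null-homotopic.

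Since $\operatorname{gr}W=0$, the morphism $\operatorname{rad}Y\to W$ is an epimorphism. Lift the null-homotopy along it and compose with $B\to B/f(A)$. This gives a small $k$, defined on $B$ and vanishing on $f(A)$, such that $\iota-[k]$ takes values in $f(X)$. Hence
$$\iota-[k]=fg$$
for a chain morphism $g\colon B\to X$.

As $[k]$ vanishes on $f(A)$ and $f$ is injective, $gf$ is the identity on $A$. As $\operatorname{gr}(fg)=\operatorname{gr}\iota$ is injective, Lemma 1.2 gives a degreewise left inverse $\rho$ of $g$.

Set $h=k\rho$, which is small. On $A$ we have $h=k\rho gf=kf=0$. Moreover,
$$(f+[h])g=fg+\delta k\rho g+k\rho g\delta=fg+[k]=\iota .\qquad∎$$

**2.4. Lemma.** *If $f\colon X\to Y$ is tight and the bases of $X$ and $Y$ are countable, then $f+[h]$ is an isomorphism for some small $h$.*

*Proof.* Exhaust $X$ and $Y$ by increasing sequences of finite cellular subcomplexes $A'_i$ and $B_i$, for $i\geq1$. Put $f_0=f$ and $A_0=0$.

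Given $f_{i-1}$ and $A_{i-1}$, Lemma 2.3 provides a small $h_i$ vanishing on $A_{i-1}$ such that the image of $f_i=f_{i-1}+[h_i]$ contains $B_i$. Choose a finite cellular $A_i\supset A_{i-1}+A'_i$ with $B_i\subset f_i(A_i)$.

The sum $h=\sum_i h_i$ is finite on each element, and it is small. The morphism $f+[h]$ agrees with $f_i$ on $A_i$, so it is surjective. It is tight, hence injective. ∎

*Proof of Theorem 2.1.* A weak equivalence $f\colon X\to Y$ is a homotopy equivalence, and so is each $\operatorname{gr}^sf$.

A complex of vector spaces is the direct sum of its homology and a contractible complex, and the latter is determined by the ranks of the differentials. Since $dX=dY$, there is thus an isomorphism $\phi^s\colon\operatorname{gr}^sX\to\operatorname{gr}^sY$ inducing the same map on homology as $\operatorname{gr}^sf$. Over a field this implies $\phi^s=\operatorname{gr}^sf+[\eta^s]$ for some $\eta^s$. Lift these homotopies to $\eta$ and replace $f$ by $f+[\eta]$. Now $f$ is tight.

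Choose a homotopy inverse $g$, with $1-gf=[\sigma]$ and $1-fg=[\tau]$. Choose also degreewise morphisms $u\colon Y\to X$ lifting $(\operatorname{gr}f)^{-1}$. Call a pair $(A,B)$ of cellular subcomplexes **stable** if
$$f(A)+\tau(B)\subset B,\qquad g(B)+u(B)+\sigma(A)\subset A .$$
Sums of stable pairs are stable. Each of these maps, and $\delta$, sends a basis element to a finite combination of basis elements. Every basis element therefore lies in a stable pair with countable bases.

Consequently there is a continuous well-ordered chain of stable pairs $(A_\alpha,B_\alpha)$, from $(0,0)$ to $(X,Y)$, whose successive quotients have countable bases. The induced morphisms
$$f_\alpha\colon A_{\alpha+1}/A_\alpha\to B_{\alpha+1}/B_\alpha$$
are tight, because $g,\sigma,\tau,u$ descend to these quotients. By Lemma 2.4, choose $h_\alpha$ making $f_\alpha+[h_\alpha]$ invertible.

Define $h$ on each basis element of $A_{\alpha+1}$ outside $A_\alpha$ by lifting its value under $h_\alpha$ to $B_{\alpha+1}$. Then $f+[h]$ maps each $A_\alpha$ into $B_\alpha$ and induces isomorphisms on the successive quotients. By transfinite induction it is an isomorphism. ∎

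**2.5. Corollary.** *Let $X$ be cofibrant.*

1. *If $Y$ is cofibrant, weakly equivalent to $X$, and $dY\le dX$, then $X\cong Y\oplus D(d)$ for some $d$.*
2. *$X$ is a direct sum of interval spheres if and only if every $H_nX$ is a direct sum of modules $K[s,e)$, with $s<e$ or $e=\infty$. The multiplicities of the interval spheres are unique.*

*Proof.* (1) Choose $d$ with $dY+d=dX$ and apply Theorem 2.1.

(2) Necessity is clear. For each summand $K[s,e)$ of $H_nX$, choose a cycle in $X_n^s$ representing its generator. If $e\ne\infty$, choose also an element of $X^e_{n+1}$ bounding the image of this cycle. These choices define a weak equivalence to $X$ from a direct sum of interval spheres with zero diagonal. Now apply (1).

The diagonal multiplicities are given by $dX$. The others are determined by the homology, since each $K[s,e)$ has endomorphism ring $K$, and decompositions into summands with local endomorphism rings are unique [Az]. ∎

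A tame module over $[0,\infty)$ with finite dimensional values is a finite sum of modules $K[s,e)$. Thus (2) contains [CGL, Theorem 4.2].

## 3. Generators of modules

From now on $P=[0,\infty)$. By (1), prescribing a diagonal means prescribing the number of redundant generators of $Q_nX$ at each level. We solve this problem for an arbitrary module.

**3.1.** *Defect.* Let $a<t$. A **filtered space** is a module $V$ over the poset $(a,t]$ with injective transitions. Its **defect** $\mu(V)$ is $0$ if $V$ is free. Otherwise it is the least infinite cardinal $\lambda$ for which $V=W\oplus F$ with $F$ free and $\dim W^t\le\lambda$.

**3.2. Lemma.** *If $F$ is free, then $\mu(V\oplus F)=\mu(V)$.*

*Proof.* The inequality $\le$ is clear. If $V\oplus F$ is free, then $V$ is projective and hence free.

Suppose $V\oplus F=W\oplus F'$, with $F'$ free, $\dim W^t\le\lambda$, and $\lambda$ infinite. Let $p$ be the projection onto $V$. Starting from $W$, adjoin the basis elements of $F'$ that occur in images under $p$, and repeat this countably many times. We obtain $W'=W\oplus F''$, where $F''$ is spanned by at most $\lambda$ basis elements, such that $(W')^t$ is $p$-invariant.

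Since $(W')^s=(W')^t\cap(V\oplus F)^s$, the whole submodule $W'$ is $p$-invariant. Then $V/pW'$ is a summand of $(V\oplus F)/W'\cong F'/F''$, so it is free. Thus $V\cong pW'\oplus V/pW'$ and $\mu(V)\le\lambda$. ∎

**3.3.** *Two invariants.* For a module $M$ and $a<t$, let $M(a,t)$ be the filtered space whose value at $s$ is the image of $M^s$ in $\operatorname{coker}M^{a\le t}$. Define
$$\mu_M(a,t)=\mu(M(a,t)),\qquad b_M(s,t)=\dim\operatorname{im}\big(\ker M^{s\le t}\to\operatorname{gr}^sM\big).$$
The second number counts classes born exactly at $s$ and dead at $t$. Neither invariant changes when a free module is added to $M$.

**3.4. Theorem.** *Let $M$ be a module and $d$ a cardinal-valued function on $[0,\infty)$. Put*
$$r(a,t)=\sum_{a<s\le t}\big(d(s)+b_M(s,t)\big).$$
*The following are equivalent:*

1. *There is an epimorphism $\pi\colon F\to M$, with $F$ free, such that $\dim\ker\operatorname{gr}^s\pi=d(s)$ for all $s$.*
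2. *$\mu_M(a,t)\le r(a,t)$ for all $a<t$.*

The next lemma reduces the construction of $\pi$ to countably many intervals.

**3.5. Lemma.** *For any non-increasing cardinal-valued function on $[0,t)$, there are countably many closed intervals covering $[0,t)$ on each of which it is constant.*

*Proof.* Its level sets are intervals. Choosing a point in each gives a set of reals that is well-ordered by $\ge$, hence countable. Every interval is a countable union of closed, possibly degenerate, intervals. ∎

*Proof of Theorem 3.4.*

**1⇒2.** Let $R=\ker\pi$ and fix $a<t$. For $a<s\le t$, let $L^s$ be the image of $R^t\cap F^s$ in $\operatorname{gr}^sF$. This space contains $\ker\operatorname{gr}^s\pi$, and the quotient is the image of $\ker M^{s\le t}$ in $\operatorname{gr}^sM$. Hence $\sum_s\dim L^s=r(a,t)$.

Call a cardinal *bounded* if it is finite or at most $r(a,t)$. The spaces $L^s$ involve a bounded number of basis elements of $F$.

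Let $\bar R$ be the image of $R^t$ in $F^t/F^a$. The part of highest level of a non-zero element of $\bar R$ lies in some $L^s$. Projection onto the basis elements involved in the $L^s$ is therefore injective on $\bar R$, and $\dim\bar R$ is bounded. It follows that $\bar R$ itself involves a bounded number of basis elements.

Now $M(a,t)$ is the quotient of $F(a,t)$ by $\bar R$, with the quotient filtration. It splits as $W\oplus F'$, where $W$ is generated by the basis elements involved in $\bar R$ and $F'$ is free on the others. If $r(a,t)$ is infinite, this proves the inequality. If $r(a,t)$ is finite, then $W$ is finitely generated. Extending bases at its finitely many jumps shows that $W$ is free, so $\mu_M(a,t)=0$.

**2⇒1.** Let $E$ be free with $d(s)$ basis elements of level $s$. Put $M'=M\oplus E$, with projection $p\colon M'\to M$, and put $\Gamma=\bigoplus_s\operatorname{gr}^sM'$.

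For a set $G$ of elements of $M'$, let $S(G)\subset\Gamma$ be the span of their classes, and let $N(G)\subset M$ be the submodule generated by $p(G)$. Call $G$ **independent** if its classes form a linearly independent family.

It suffices to find an independent $G$ with $N(G)^t=M^t$ for all positive rational $t$. Indeed, enlarge $G$ so that its classes form a basis of $\Gamma$. For every real $t$ we then have $M^t=N(G)^t+(\operatorname{rad}M)^t$. The second summand comes from positive rational levels, so $N(G)=M$. Let $\pi$ be the induced epimorphism from the free module on $G$. Then $\operatorname{gr}^s\pi$ is identified with $\operatorname{gr}^sp$, whose kernel has dimension $d(s)$.

*Step 1: auxiliary bases.* Let $T^s_t\subset\operatorname{gr}^sM'$ be the image of $\ker M^{s\le t}\oplus E^s$. Its dimension is $d(s)+b_M(s,t)$.

By Lemma 3.5, choose a countable set of triples $j=(a,a',t)$, with $t$ rational, $a\le a'<t$ and $r(a,t)=r(a',t)$, such that for each rational $t>0$ the intervals $[a,a']$ cover $[0,t)$. For each $j$, put $V_j=\operatorname{coker}M^{a\le t}$ and choose:

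- a decomposition $M(a,t)=W_j\oplus F_j$ with $F_j$ free and $\dim W_j^t\le\mu_M(a,t)$;
- a basis $\mathcal B_j$ of $V_j$ consisting of a basis $\mathcal W_j$ of $W_j^t$ and a basis of the free module $F_j$;
- a basis $\mathcal E_j$ of $\Gamma$, made of bases of the spaces $\operatorname{gr}^sM'$, that contains a basis of $T^s_t$ for every $s\in(a',t]$;
- pairwise disjoint infinite subsets $\mathcal E_j(w)\subset\mathcal E_j\cap\bigcup_{a'<s\le t}T^s_t$, indexed by $w\in\mathcal W_j$.

The last choice is possible because $\aleph_0\cdot|\mathcal W_j|\le\mu_M(a,t)\le r(a,t)=r(a',t)$.

Let $N_j(G)$ be the image of $N(G)^t$ in $V_j$. Call an independent set $G$ **closed** if, for every $j$:

(i) $N_j(G)$ is spanned by a subset of $\mathcal B_j$;

(ii) $S(G)$ is spanned by a subset of $\mathcal E_j$;

(iii) if $S(G)$ meets $\mathcal E_j(w)$, then $w\in N_j(G)$.

The empty set is closed, and so is the union of a chain of closed sets. By Zorn's lemma, fix a maximal closed $G$.

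*Step 2: generating one element.* Let $G'\supset G$ be independent with $G'\setminus G$ finite. Let $t>0$ be rational and $c\in M^t\setminus N(G')^t$. We claim that one element can be added to $G'$, preserving independence, so that $c$ is generated. Consider
$$U=\{s\le t\mid c\in N(G')^t+\operatorname{im}M^{s\le t}\}.$$
For $s\in U$, choose $z_s\in M^s$ whose image is congruent to $c$ modulo $N(G')^t$.

Suppose $U$ has a minimum $s$. If the class of $(z_s,0)$ were in $S(G')$, then $z_s$ would lie in $N(G')^s+(\operatorname{rad}M)^s$. This contradicts the minimality of $s$, or the choice of $c$ if $s=0$. So we can add $(z_s,0)$.

Otherwise $U=(x,t]$ for some $x\in[0,t)$. Choose $j=(a,a',t)$ with $a\le x\le a'$. We show that $\mathcal W_j\not\subset N_j(G)$.

Assume the contrary. By (i), $V_j/N_j(G)$ has a basis consisting of basis elements of $F_j$, and the image of $M^s$ is spanned by those of level at most $s$. The images of $c$ and of $N(G')^t$ involve only finitely many of these elements. Choose $y\in(x,t]$ such that none of these finitely many has level in $(x,y]$. The image of $z_y$ involves only these elements, and only those of level at most $y$. It therefore lies in the image of $M^x$. Since $a\le x$, this gives $x\in U$, a contradiction.

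Pick $w\in\mathcal W_j\setminus N_j(G)$. By (ii) and (iii), the infinite set $\mathcal E_j(w)$ is linearly independent modulo $S(G)$. Hence some $e\in\mathcal E_j(w)$ lies outside $S(G')$. Its level $s$ is in $(a',t]\subset U$. Represent $e$ by $v\in\ker M^{s\le t}\oplus E^s$.

The elements $(z_s,0)$ and $(z_s,0)+v$ have the same image in $M^t$, and at least one of them has its class outside $S(G')$. Adding that one proves the claim.

*Step 3: closing up.* Consider two kinds of tasks: putting a given element of $M^t$ into $N^t$, for rational $t>0$, and putting a given element of some $\mathcal E_j$ into $S$. Starting from any finite independent extension of $G$, either task can be completed by adding at most one element and keeping independence. For the first kind this is Step 2. For the second, add a representative if necessary.

Begin with the task of generating an arbitrary $c\in M^t$, with $t>0$ rational. Whenever an element $g$ is added, create the following tasks for every $j$:

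- if $g$ has an image in $V_j$, put each element of $\mathcal B_j$ occurring in that image into $N_j$, by generating a lift of it;
- put each $e\in\mathcal E_j$ occurring in the class of $g$ into $S$;
- if such an $e$ belongs to $\mathcal E_j(w)$, put $w$ into $N_j$.

Each added element creates countably many tasks, so a diagonal enumeration completes all of them in a sequence of steps. The union of the resulting sets is independent and satisfies (i)–(iii). By maximality it equals $G$. Hence $c\in N(G)^t$, as required. ∎

## 4. Classification of cofibrant objects

**4.1.** *Invariants of weak equivalence classes.* For any object $Z$, choose a cofibrant $X$ weakly equivalent to it, and set
$$\mu_nZ=\mu_{Q_nX},\qquad b_nZ=b_{Q_nX}.$$
If $Y$ is another choice, Theorem 2.1 gives $X\oplus D(dY)\cong Y\oplus D(dX)$. So $Q_nX$ and $Q_nY$ become isomorphic after adding free modules, and the invariants are well defined.

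In fact $b_nZ=b_{H_nZ}$. To see this, use the exact sequence $0\to H_nX\to Q_nX\to X_{n-1}$. As $X_{n-1}$ has injective transitions, an element of $Q_nX$ lies in $H_nX$ whenever its image under some transition does. Hence the transitions of the two modules have the same kernels, and $\operatorname{gr}H_nX\to\operatorname{gr}Q_nX$ is injective.

**4.2. Theorem.** *Let $Z$ be any $[0,\infty)$-parametrised chain complex. The assignment $X\mapsto dX$ is a bijection from the isomorphism classes of cofibrant objects weakly equivalent to $Z$ to the sequences $d=(d_n)_{n\ge0}$ of cardinal-valued functions satisfying*
$$\mu_nZ(a,t)\ \le\ \sum_{a<s\le t}\big(d_n(s)+b_nZ(s,t)\big)\qquad\text{for all } n \text{ and all } a<t.\tag{2}$$

*Proof.* Injectivity follows from Theorem 2.1. Every diagonal satisfies (2), by (1) and Theorem 3.4. It remains to realise a given solution $d$.

Choose a cofibrant $X$ weakly equivalent to $Z$, with quotient morphisms $p_n\colon X_n\to Q_nX$. Theorem 3.4 gives free modules $F_n$ and epimorphisms $\pi_n\colon F_n\to Q_nX$ with $\dim\ker\operatorname{gr}^s\pi_n=d_n(s)$.

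Choose $\alpha\colon X_n\to F_n$ and $\beta\colon F_n\to X_n$ with $\pi_n\alpha=p_n$ and $p_n\beta=\pi_n$. As in Schanuel's lemma,
$$\theta_n(x,y)=\big(x+\beta(y-\alpha x),\ y-\alpha x\big)$$
is an automorphism of $X_n\oplus F_n$ satisfying $(p_n,0)\theta_n=(0,\pi_n)$.

Write $D_n(F)$ for the identity of $F$ placed in degrees $n+1$ and $n$. Put
$$X'=X\oplus\bigoplus_nD_n(F_n),\qquad D=\bigoplus_nD_n(X_n).$$
The $n$-th boundaries of $X'$ are $\ker(p_n,0)\subset X_n\oplus F_n$. Thus $j_n=\theta_n(-,0)\colon X_n\to X'_n$ is a split monomorphism with values in the boundaries. Lifting each $j_n$ through $\delta$ defines a chain morphism $j\colon D\to X'$.

A left inverse $\rho_n$ of $j_n$ defines a chain morphism $X'\to D_n(X_n)$, equal to $\rho_n$ in degree $n$ and to $\rho_n\delta$ in degree $n+1$. Together these give $\rho\colon X'\to D$. In degree $n$, the endomorphism $\rho j$ of $X_n\oplus X_{n-1}$ is triangular with identity diagonal entries. It is therefore invertible, and $X'=j(D)\oplus Y$ for a cofibrant $Y$ weakly equivalent to $Z$.

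By right exactness, the $n$-th boundaries of $\operatorname{gr}^sX'$ are
$$\ker\operatorname{gr}^s(p_n,0)=(\operatorname{gr}^s\theta_n)\big(\operatorname{gr}^sX_n\oplus\ker\operatorname{gr}^s\pi_n\big).$$
Those of $\operatorname{gr}^sj(D)$ are the image of the first summand. Taking the quotient gives $d_nY(s)=d_n(s)$. ∎

The minimal objects of [CGL] are the tame cofibrant objects with zero diagonal. Setting $d=0$ in (2) decides when an arbitrary object has a cofibrant representative with zero diagonal. When it exists, this representative is unique up to isomorphism.

## 5. Betti diagrams of q-tame objects

A module is **q-tame** if $M^{s\le t}$ has finite rank whenever $s<t$. An object is q-tame if all its homology modules are. No restriction is placed on its chains. For an interval $J\subset[0,\infty)$, let $K_J$ be the module equal to $K$ on $J$, with identity transitions there, and zero elsewhere.

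**5.1.** *Telescopes.* Let $s_0>s_1>\cdots$ converge to $a$. The module $K_{(a,\infty)}$ has a free resolution of length one, with basis elements $x_k$ and $x'_k$ of level $s_k$ and differential $\delta x'_k=x_k-x_{k+1}$. Hence
$$\operatorname{Ext}^1(K_{(a,\infty)},M)={\lim_k}^1M^{s_k}.$$
If $M$ is q-tame, then for each $k$ the images of $M^{s_l}$ in $M^{s_k}$ stabilise as $l$ grows. This is the Mittag-Leffler condition, so the group vanishes [We, Proposition 3.5.7].

**5.2. Theorem.** *A q-tame cofibrant object is weakly equivalent to its homology with zero differential. Two such objects are isomorphic if and only if they have isomorphic homology and the same diagonal.*

*Proof.* Let $M$ be a q-tame module. A submodule $N$ of $K[s,\infty)$ is either free or of the form $K_{(a,\infty)}$. By 5.1,
$$\operatorname{Ext}^2(K[s,\infty)/N,M)=\operatorname{Ext}^1(N,M)=0.$$
Embed $M$ in an injective module. Baer's criterion, applied to the generators $K[s,\infty)$, shows that the cokernel is injective. Thus $\operatorname{Ext}^2(-,M)=0$.

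For a q-tame cofibrant $X$ and $n\geq1$, this gives
$$\operatorname{Ext}^1(\delta X_n,H_nX)=\operatorname{Ext}^2(Q_{n-1}X,H_nX)=0 .$$
So $0\to H_nX\to Q_nX\to\delta X_n\to0$ splits, which also holds for $n=0$. The resulting morphisms $X_n\to Q_nX\to H_nX$ form a weak equivalence. The second statement follows from Theorem 2.1. ∎

**5.3.** *Betti diagrams.* A module has a **barcode** if it is a direct sum of modules $K_J$ with $J$ non-empty. The multiset of these **bars** $J$ is unique [Az]. Every module with finite dimensional values has a barcode [CB]. A barcode is called q-tame if its module is.

If all homology modules of a cofibrant object have barcodes, its **Betti diagrams** consist of these barcodes and its diagonal. Note that a bar $[s,s]$ is non-zero in homology and is not part of the diagonal.

Given a sequence of barcodes, place one **loose end of degree $n$** at $x$ for each:

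- bar of degree $n$ with infimum $x$ that does not contain $x$;
- bar of degree $n-1$ with maximum $x$.

There are no loose ends exactly when all bars have the form $[s,e)$. We use three counts:

- $o_n[a,t)$ is the number of loose ends of degree $n$ in $[a,t)$;
- $c_n(a,t)$ is the number of bars of degree $n$ that have a minimum and are contained in $(a,t)$;
- $d_n(a,t]=\sum_{a<s\le t}d_n(s)$.

**5.4.** *Generalised interval spheres.* Let $J$ be a bar, and let $J^+$ be the set of numbers greater than all its elements. A **descent** in a non-empty interval is the one-term sequence consisting of its minimum, if there is one. Otherwise it is a strictly decreasing sequence in the interval converging to its infimum.

Choose descents $(s_k)$ in $J$ and $(e_k)$ in $J^+$, indexed from $k=0$. The second is empty if $J^+$ is. Let $I^n(J)$ be the cofibrant object with the following basis.

| Element | Degree | Level | Differential | Present |
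|---|---|---|---|---|
| $x_k$ | $n$ | $s_k$ | $0$ | always |
| $x'_k$ | $n+1$ | $s_k$ | $x_k-x_{k+1}$ | if $(s_k)$ is infinite |
| $y_k$ | $n+1$ | $e_k$ | $x_0$ | if $J^+\ne\emptyset$ |
| $y'_k$ | $n+2$ | $e_k$ | $y_k-y_{k+1}$ | if $(e_k)$ is infinite |

Up to suspension and signs, this is the cone of a morphism of free resolutions lifting $K_{J^+}\subset K_{J\cup J^+}$. Its only homology is therefore $K_J$, in degree $n$. Also $Q_n=K_J$, the module $Q_{n+1}$ is the direct sum of $K_{J^+}$ and a free module, and all other $Q_i$ are free.

Each loose end of $J$ corresponds to an infinite descent. The diagonal of $I^n(J)$ consists of the terms of these descents, each in the degree of its loose end. For $J=[s,e)$ we recover $I^n[s,e)$. We call the objects $I^n(J)$ and $I^n[s,s)$ **generalised interval spheres**.

**5.5. Theorem.** *Fix a sequence of q-tame barcodes and a sequence $d$ of cardinal-valued functions.*

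1. *A cofibrant object $X$ with these Betti diagrams exists if and only if*
$$o_n[a,t)\le d_n(a,t]+c_n(a,t)\qquad\text{for all } n \text{ and all } a<t.\tag{3}$$
*It is then unique up to isomorphism.*
2. *For such an $X$, the following are equivalent:*

   (a) *$X$ is a direct sum of generalised interval spheres;*

   (b) *$X$ is a direct sum of objects with at most one bar each;*

   (c) *$o_n[a,t)\le d_n(a,t]$ for all $n$ and all $a<t$.*

*Proof.* (1) Let $Z$ be the direct sum of the objects $I^n(J)$ over all bars. By Theorem 5.2, the cofibrant objects with the given barcodes are those weakly equivalent to $Z$. By Theorem 4.2, it suffices to show that (2) and (3) are equivalent.

Fix $n$. The right side of (2) is $r(a,t)=d_n(a,t]+c_n(a,t)$.

By 5.4, $(Q_nZ)(a,t)$ is a direct sum of one dimensional filtered spaces. Let $m(a,t)$ be the number of non-free ones. They come from distinct loose ends in $[a,t)$, so $m(a,t)\le o_n[a,t)$. Conversely, a loose end $x\ge a$ is counted by $m(a,q)$ for all $q>x$ sufficiently close to $x$.

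We claim that $\mu_nZ(a,t)=\aleph_0\cdot m(a,t)$. The inequality $\le$ is immediate. For the other, assign to a filtered space $V$, with the convention $V^a=0$, the cardinal
$$\sum_{a\le x<t}\dim\Big(\Big(\bigcap_{x<s\le t}V^s\Big)\Big/V^x\Big).$$
It is additive on direct sums, vanishes on free spaces, and is at most $\dim V^t$. It is therefore at most $\mu(V)$. For $(Q_nZ)(a,t)$ it equals $m(a,t)$. Since a defect is zero or infinite, the claim follows.

Assume (2). Then
$$o_n[a,t)\le\sum_{q\in\mathbb Q\cap(a,t)}m(a,q).$$
Each term satisfies $\aleph_0\cdot m(a,q)\le r(a,q)\le r(a,t)$. The countable sum is thus at most $r(a,t)$, which is (3).

Assume (3), and let $x\in[a,t)$ be a loose end. Then $r(x,t')\ge1$ for every $t'\in(x,t]$. Each diagonal point or bar counted by $r(x,t')$ has its level or minimum in $(x,t']$. Letting $t'$ decrease to $x$ shows that $r(a,t)$ is infinite. So $\aleph_0\cdot o_n[a,t)\le r(a,t)$ for all $a<t$, which implies (2).

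(2) The implication (a)⇒(b) is clear.

For (b)⇒(c), apply (3) to each summand. A summand with a loose end of degree $n$ has no bar of degree $n$ with a minimum, so its term $c_n$ vanishes. Adding over the summands gives (c).

Assume (c) and fix $n$. The argument just given shows that $\aleph_0\cdot o_n[a,t)\le d_n(a,t]$. Let $\mathcal D$ be a set with $d_n(s)$ elements of level $s$ for every $s$. We distribute elements of $\mathcal D$ among the loose ends of degree $n$.

For each rational $t>0$, use Lemma 3.5 to cover $[0,t)$ by countably many intervals $[a,a']$ with $d_n(a,t]=d_n(a',t]$. For each triple $(a,a',t)$, assign to the loose ends in $[a,a']$ pairwise disjoint, countably infinite subsets of $\mathcal D$ with levels in $(a',t]$.

There are countably many triples, so each element of $\mathcal D$ belongs to at most countably many assigned sets. Form the graph on these indexed sets in which two are joined when they intersect. Its connected components are countable. Enumerating each component, we can choose distinct representatives of all the assigned sets.

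Each loose end $x$ now has its own elements of $\mathcal D$, with levels greater than $x$ and arbitrarily close to it. Select a descent among them, and use these descents to construct the summands $I^n(J)$ of $Z$. Then $dZ\le dX$, and Corollary 2.5(1) gives (a). ∎

**5.6.** *A barcode decomposition that does not lift.* For $k\ge1$, take $x_k$ of degree $0$ and level $\frac1{k+1}$, and $y_k$ of degree $1$ and level $\frac1k$, with $\delta y_k=x_k-x_{k+1}$. The diagonal is zero and the homology is concentrated in degree $0$.

At each positive parameter, the classes of the $x_k$ agree for large $k$. This common class spans a bar $(0,\infty)$. The differences $x_k-x_{k+1}$ span the remaining bars $[\frac1{k+1},\frac1k)$. Thus the homology has dimension at most two at every parameter.

There is a loose end at $0$, so (c) fails and the object does not split according to its bars. Inequality (3) holds because of the short bars accumulating at $0$.

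**5.7.** *The role of q-tameness.* Let $X$ have basis $x$, of degree $0$ and level $0$, and $y_k$ for $k\ge1$, of degree $1$ and level $\frac1k$, with $\delta y_k=x$. Its diagonal is zero. Its bars are $[0,0]$ in degree $0$ and the intervals $[\frac1k,\infty)$ in degree $1$, generated by $y_k-y_{k+1}$.

The object $Z=I^0([0,0])\oplus\bigoplus_kI^1[\frac1k,\infty)$ has the same Betti diagrams as $X\oplus D(dZ)$. However, $Q_1X$ is free, whereas $\mu_1Z(0,1)=\aleph_0$. The two objects are not even weakly equivalent. So q-tameness cannot be omitted from Theorems 5.2 and 5.5.

## 6. Sublevel sets and Vietoris–Rips complexes

**6.1.** *Singular chains.* Let $f\colon L\to[0,\infty)$ be continuous. The singular chains of the spaces $f^{-1}[0,t]$ form a cofibrant object, in which a simplex $\sigma$ has level $\max f\sigma$. If $f$ is a Morse function on a closed manifold, all bars have the form $[s,e)$. By Corollary 2.5, the filtered singular complex is itself isomorphic to a direct sum of interval spheres.

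**6.2.** *Vietoris–Rips chains.* For a metric space $L$, let $\operatorname{VR}(L)^t$ be the simplicial chain complex on the non-empty finite subsets of diameter at most $t$. This defines a cofibrant object, which is q-tame if $L$ is compact [CdSO, Proposition 5.1].

**6.3. Corollary.** *Let $L$ and $L'$ be compact geodesic spaces with more than one point. Then $\operatorname{VR}(L)\cong\operatorname{VR}(L')$ if and only if the spaces have isomorphic Vietoris–Rips persistent homology in all degrees, the same diameter, and the same number of pairs of points realising the diameter.*

*Proof.* By Theorem 5.2, it suffices to compute the diagonal. Let $\Delta$ be the diameter of $L$, and let $\mathfrak c=|\mathbb R|=|L|$. The complex $\operatorname{gr}^s\operatorname{VR}(L)$ is spanned by the simplices of diameter exactly $s$. Hence $d_n(s)=0$ unless $n\ge1$ and $0<s\le\Delta$.

Let $x$ and $y$ be at distance $s>0$, and let $m$ be a midpoint. In $\operatorname{gr}^s$, the boundary of $\{x,y,m\}$ is $\pm\{x,y\}$. So $d_1(s)$ is the number of pairs at distance $s$. For $s<\Delta$ this number is $\mathfrak c$, as one sees along a geodesic of length $\Delta$.

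For $n\ge2$, choose $\mathfrak c$ disjoint $n$-element sets $A$ in the interior of a geodesic from $x$ to $y$. In $\operatorname{gr}^s$, the boundaries of the simplices $\{x,y\}\cup A$ are non-zero and have disjoint supports. So $d_n(s)=\mathfrak c$ for $0<s\le\Delta$.

The diagonal thus determines, and is determined by, $\Delta$ and $d_1(\Delta)$. ∎

**6.4.** *The circle.* Let $L$ be the geodesic circle of length one, and put $r_l=\frac l{2l+1}$. Adamaszek and Adams [AA] showed that its Vietoris–Rips complex is homotopy equivalent to a wedge of $\mathfrak c$ copies of $S^{2l}$ at $r_l$. On $(r_l,r_{l+1})$ it is homotopy equivalent to $S^{2l+1}$, and the inclusions there are homotopy equivalences.

The bars are therefore $[0,\infty)$ in degree $0$, together with $\mathfrak c$ copies of $[r_l,r_l]$ in degree $2l$ and one copy of $(r_l,r_{l+1})$ in degree $2l+1$, for each $l\ge0$. By Corollary 2.5, $\operatorname{VR}(L)$ is not a direct sum of interval spheres.

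There are $\mathfrak c$ loose ends, all of positive degree and lying in $[0,\frac12)$. By the preceding proof, $d_n(a,t]=\mathfrak c$ whenever $n\ge1$ and $a<\frac12$. Theorem 5.5 therefore decomposes $\operatorname{VR}(L)$ into generalised interval spheres.
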